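\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Meyniel's conjecture and graphs of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Meyniel asserts that $O(\sqrt n)$ cops can catch a robber in every connected
$n$-vertex graph. It is open even for graphs of diameter three. We prove that $O(\sqrt{dn\log n})$
cops suffice in graphs of diameter $d\le\log n$. For graphs of bounded diameter, this establishes
the conjecture up to a factor of $\sqrt{\log n}$.
\end{abstract}

\section{Introduction}
The game of Cops and Robber goes back to Nowakowski and Winkler~\cite{nw} and Quilliot~\cite{quil},
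and its version with several cops to Aigner and Fromme~\cite{af}. We start with the rules.

The game is played on a connected graph $G$. First the cops choose their initial vertices, and then the robber
chooses his. The two sides then alternate, starting with the cops. In a move, each piece of the moving side
traverses an edge or stays where it is. All positions are visible to both sides, and several cops may share a vertex.
The cops win if one of them ever occupies the vertex of the robber. The \emph{cop number} $c(G)$ is the smallest number of
cops that have a winning strategy. The central problem about this parameter was recorded by Frankl~\cite{frankl}.

\begin{conjecture}[Meyniel]\label{conj-mey}
Every connected graph $G$ with $n$ vertices satisfies $c(G)=O(\sqrt n)$.
\end{conjecture}

This would be best possible, since the incidence graphs of projective planes need $\Omega(\sqrt n)$ cops.
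Lu and Peng~\cite{lp}, Scott and Sudakov~\cite{ss}, and Frieze, Krivelevich and Loh~\cite{fkl} proved that
$c(G)\le n2^{-(1-o(1))\sqrt{\log_2 n}}$, and Erde~\cite{erde} recently obtained a bound of the form $O(n^{1-\varepsilon})$.
Conjecture~\ref{conj-mey} is known to hold for binomial random graphs~\cite{pw} and for abelian Cayley graphs~\cite{brad}.

The incidence graphs just mentioned have diameter three, and graphs of small diameter have received particular attention.
Lu and Peng~\cite{lp} proved the conjecture for graphs of diameter two and for bipartite graphs of diameter three.
Hosseini, Knox and Mohar~\cite{hkm} gave the bounds $n^{4/7+o(1)}$ for diameter three and $n^{3/5+o(1)}$ for diameter four.
Erde~\cite{erde} bounded the cop number in terms of the diameter and the maximum degree, and deduced that for graphs of small
diameter, the conjecture holds up to a polylogarithmic factor.

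Our main result brings this factor below a single logarithm whenever the diameter is $o(\log n)$.
Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm-main}
If $G$ is a connected graph with $n$ vertices and diameter $d$, where $1\le d\le \log n$, then
$$c(G)\le 51\sqrt{dn\log n}.$$
\end{theorem}

\begin{corollary}
For every fixed $d\ge 3$, the maximum cop number of a connected graph with at most $n$ vertices and diameter at most $d$
is $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$.
\end{corollary}

Theorem~\ref{thm-main} falls short of Conjecture~\ref{conj-mey}: we are unable to remove the factor $\sqrt{\log n}$, even for $d=3$.
On the other hand, the proof never uses the symmetry of the adjacency relation. Thus the theorem also holds for strongly
connected digraphs, with all moves and distances following the directions of the arcs.

The square root of the logarithm arises from balancing two costs, which appear separately in the following more general statement.

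\begin{theorem}\label{thm-param}
Let $G$ be a connected graph with $n$ vertices and diameter $d\ge 1$. For every integer $L$ with $1\le L\le n$,
$$c(G)\le 8\sqrt{n/L}\,\bigl((d+1)L+2\log n\bigr)+\log_2 n+2.$$
\end{theorem}

The cops fix a deadline and aim to stand on the robber's vertex when it expires. While a cop moves, he places fractional
bids on vertices that he can still reach in time. If a vertex receives a total bid of at least one in a single round, then a cop is
sent there, and these cops are chosen by a matching, much as in~\cite{fkl,lp,ss}. This last step loses nothing.
The logarithm is needed only to keep the sum of the bids on each vertex concentrated, and concentration is cheaper when
a cop never promises more than $1/L$ to one vertex. The main point is that this restriction
makes a cop weaker only by a factor of order $\sqrt L$.

In Section~\ref{sec-plans}, we describe what a single cop can promise. In Section~\ref{sec-swap}, we bound these promises from below by
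comparing a position with the one in which the cop and the robber are exchanged. Section~\ref{sec-round} contains the
rounding lemma that turns bids into matchings. Theorems~\ref{thm-main} and~\ref{thm-param} are proved in Section~\ref{sec-strat}.

\section{Plans for a single cop}\label{sec-plans}

From now on, fix $G$, $n$, $d$ and $L$ as in Theorem~\ref{thm-param}, and let $V=V(G)$. Let $B_t(v)$ be the set of vertices at
distance at most $t$ from $v$. Thus $B_1(v)$ is the set of possible moves from $v$, we have $B_{t-1}(a)\subseteq B_t(v)$ for
$a\in B_1(v)$, and $B_t(v)=V$ for $t\ge d$.

By a \emph{vector}, we mean a function from $V$ to the nonnegative reals. Vectors are compared coordinatewise. We write
$\ip{w}{h}=\sum_x w(x)h(x)$ and $|w|=\sum_x w(x)$, and $e_x$ denotes the characteristic vector of $\{x\}$.
The \emph{restriction} of a vector to a set is obtained by changing its entries outside of this set to zero.

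For $c,r\in V$ and $t\ge 0$, we define a set $K_t(c,r)$ of vectors, called \emph{plans}, by induction on $t$.
Let $K_0(c,r)=\{0\}$. For $t\ge 1$ and $a\in V$, let $C_t(c,a)$ be the set of vectors that are supported on $B_{t-1}(a)$
and are bounded from above by a convex combination of elements of
$$\{Le_x:x\in B_t(c)\}\cup\bigcup_{b\in B_1(c)}K_{t-1}(b,a).$$
Then $K_t(c,r)$ consists of the vectors $h$ supported on $B_t(r)$ such that
\begin{itemize}
\item $h(x)\le 1$ for every $x\in V$, and
\item for every $a\in B_1(r)$, the restriction of $h$ to $B_{t-1}(a)$ belongs to $C_t(c,a)$.
\end{itemize}
By induction, all these sets are polytopes that contain $0$. They are also \emph{down-closed}, that is, with each vector they contain all smaller vectors.

The intended meaning is as follows. A cop stands on $c$, the robber stands on $r$, and each has $t$ moves left, with the robber moving first.
The cop has a unit budget, and $h(x)/L$ is the amount that he promises to bid on $x$ in expectation, should the robber finish there.
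When the robber moves to $a$, the cop bids a part of the budget on the vertices within his reach, and he takes the remainder to a
random vertex $b\in B_1(c)$.

For a vector $w$, let
$$\nu_t(c,r;w)=\max\{\ip{w}{h}:h\in K_t(c,r)\}.$$
If this value is small, then $w$ can be divided among the moves of the robber so that each part has a small value against every reply.

\begin{lemma}\label{lemma-split}
Let $t\ge 1$, let $w$ be a vector supported on $B_t(r)$, and suppose that $\nu_t(c,r;w)\le\alpha$.
Then there exist a vector $u$ supported on $B_t(r)$ and, for each $a\in B_1(r)$, a vector $w_a$ supported on $B_{t-1}(a)$
and a number $\alpha_a\ge 0$, such that
\begin{itemize}
\item[(i)] $w\le u+\sum_a w_a$ and $|u|+\sum_a\alpha_a\le\alpha$,
\item[(ii)] $Lw_a(x)\le\alpha_a$ for all $a\in B_1(r)$ and $x\in B_t(c)$, and
\item[(iii)] $\nu_{t-1}(b,a;w_a)\le\alpha_a$ for all $a\in B_1(r)$ and $b\in B_1(c)$.
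\end{itemize}
\end{lemma}
\begin{proof}
Since $C_t(c,a)$ is a down-closed polytope, it is described, among the vectors supported on $B_{t-1}(a)$, by finitely many
inequalities $\ip{z}{h}\le\beta$, where $z$ is a vector supported on $B_{t-1}(a)$ and $\beta\ge 0$.
Hence $\nu_t(c,r;w)$ is the optimum of a linear program in the nonnegative variables $h(x)$ for $x\in B_t(r)$. Its
constraints are these inequalities for all $a\in B_1(r)$, together with the inequalities $h(x)\le 1$.

Take an optimal solution of the dual program. Let $u(x)$ be the multiplier of $h(x)\le 1$. Let $\ip{w_a}{h}\le\alpha_a$ be
the sum of the inequalities that describe $C_t(c,a)$, weighted by their multipliers. Dual feasibility and strong duality give (i).

The inequality $\ip{w_a}{h}\le\alpha_a$ holds on $C_t(c,a)$. This set contains $K_{t-1}(b,a)$ for every $b\in B_1(c)$, which gives (iii).
It also contains $Le_x$ for every $x\in B_t(c)\cap B_{t-1}(a)$. Since $w_a$ vanishes outside of $B_{t-1}(a)$, this gives (ii).
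\end{proof}

\section{Exchanging the cop and the robber}\label{sec-swap}

In this section, we show that the polytopes $K_t(c,r)$ and $K_t(r,c)$ cannot both be small. The reason is that the moves of the robber give rise to
intersections and the moves of the cop to convex hulls, and these two operations are exchanged by the antiblocking duality of
Fulkerson~\cite{fulk}. In the same way, the constraints $h(x)\le 1$ are dual, up to the factor $L$, to the bids.

\begin{lemma}\label{lemma-prod}
Let $t\ge 0$, and let $w$ and $w'$ be vectors supported on $B_t(r)$ and $B_t(c)$, respectively. Suppose that
$\nu_t(c,r;w)\le\alpha$ and $\nu_t(r,c;w')\le\alpha'$, and that
$$Lw(x)\le\alpha\quad\text{and}\quad Lw'(x)\le\alpha'\qquad\text{for every }x\in B_t(r)\cap B_t(c).$$
Then $L\ip{w}{w'}\le\alpha\alpha'$.
\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$, then $B_t(r)\cap B_t(c)$ has at most one element, and thus
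$L\ip{w}{w'}\le\alpha\alpha'/L\le\alpha\alpha'$.

Suppose that $t\ge 1$. Apply Lemma~\ref{lemma-split} to $w$, obtaining $u$, $w_a$ and $\alpha_a$ for $a\in B_1(r)$.
Apply it also to $w'$, with $c$ and $r$ exchanged, obtaining $u'$, $w'_b$ and $\alpha'_b$ for $b\in B_1(c)$. By (i),
$$\ip{w}{w'}\le\ip{u}{w'}+\sum_a\ip{w_a}{u'}+\sum_{a,b}\ip{w_a}{w'_b}.$$
We bound the three kinds of terms separately.

Only the vertices of $B_t(r)\cap B_t(c)$ contribute to the first term, and so $L\ip{u}{w'}\le|u|\alpha'$ by the assumption on $w'$.
Since $u'$ is supported on $B_t(c)$, (ii) gives $L\ip{w_a}{u'}\le\alpha_a|u'|$.

Now fix $a$ and $b$. By (iii), we have $\nu_{t-1}(b,a;w_a)\le\alpha_a$ and $\nu_{t-1}(a,b;w'_b)\le\alpha'_b$.
Every vertex $x\in B_{t-1}(a)\cap B_{t-1}(b)$ belongs to both $B_t(c)$ and $B_t(r)$, and thus (ii) gives
$Lw_a(x)\le\alpha_a$ and $Lw'_b(x)\le\alpha'_b$. By the induction hypothesis, $L\ip{w_a}{w'_b}\le\alpha_a\alpha'_b$.

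Using (i) for both $w'$ and $w$, we obtain
\begin{align*}
L\ip{w}{w'}&\le|u|\alpha'+\sum_a\alpha_a\Bigl(|u'|+\sum_b\alpha'_b\Bigr)\\
&\le\Bigl(|u|+\sum_a\alpha_a\Bigr)\alpha'\le\alpha\alpha'.\qedhere
\end{align*}
\end{proof}

When at least $d$ moves remain, the assumption on the individual entries is easy to arrange. Let
$$p=\frac12\sqrt{L/n}.$$

\begin{corollary}\label{cor-pair}
For every $t\ge d$, every vector $w$ and all $c,r\in V$,
$$\max\bigl(\nu_t(c,r;w),\nu_t(r,c;w)\bigr)\ge p|w|.$$
\end{corollary}
\begin{proof}
Let $\alpha$ denote the maximum, and let $A$ be a set of $L$ vertices on which $w$ is largest. The characteristic vector of $A$ is the
average of the vectors $Le_x$ for $x\in A$. Since $B_t(c)=B_t(r)=V$, it belongs to $K_t(c,r)$, and thus $\sum_{x\in A}w(x)\le\alpha$.

Let $v$ be the restriction of $w$ to $V\setminus A$. By the choice of $A$, we have $Lv(x)\le\alpha$ for every $x\in V$.
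As $v\le w$, we can apply Lemma~\ref{lemma-prod} with both vectors equal to $v$ and with $\alpha'=\alpha$. This gives $L\ip{v}{v}\le\alpha^2$.
By the Cauchy--Schwarz inequality, $|v|\le\alpha\sqrt{n/L}$. Therefore,
$|w|\le\alpha+\alpha\sqrt{n/L}\le\alpha/p$.
\end{proof}

We do not control which of the two orders is the good one. However, the usual greedy construction of a dominating set in a
tournament gives a few positions, one of which is good wherever the robber stands.

\begin{corollary}\label{cor-dom}
For every $t\ge d$ and every vector $w$, there exists a set $S\subseteq V$ of size at most $\lfloor\log_2 n\rfloor+1$ such that
for every $r\in V$, some $c\in S$ satisfies $\nu_t(c,r;w)\ge p|w|$.
\end{corollary}
\begin{proof}
Say that $c$ \emph{handles} $r$ if $\nu_t(c,r;w)\ge p|w|$. By Corollary~\ref{cor-pair}, every vertex handles itself, and
of any two vertices, one handles the other. Hence every nonempty set $U\subseteq V$ contains a vertex that handles more than half of $U$.
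Starting with $U=V$, we repeatedly add such a vertex to $S$ and delete the vertices that it handles from $U$.
After at most $\lfloor\log_2 n\rfloor+1$ steps, $U$ is empty.
\end{proof}

\section{Rounding the bids}\label{sec-round}

A cop who is sent to a vertex abandons his plan. We need to choose these cops so that the damage is no greater than if each
of them left independently, with probability equal to the sum of his bids. The following lemma is an instance of the
pipage rounding of Ageev and Sviridenko~\cite{as}, and we include its short proof.

\begin{lemma}\label{lemma-round}
Let $I$ and $X$ be finite sets, and let $P$ be a multilinear polynomial in the variables $(z_i)_{i\in I}$ with nonnegative coefficients.
Let $\lambda_{i,x}\ge 0$ and $\lambda_i$ be real numbers such that
$$\sum_{x\in X}\lambda_{i,x}\le\lambda_i\le 1\text{ for }i\in I\qquad\text{and}\qquad\sum_{i\in I}\lambda_{i,x}\ge 1\text{ for }x\in X.$$
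Then there exists an injection $\pi:X\to I$ such that $\lambda_{\pi(x),x}>0$ for every $x\in X$ and
the characteristic function $\chi$ of $\pi(X)$ satisfies $P(\chi)\le P\bigl((\lambda_i)_{i\in I}\bigr)$.
\end{lemma}
\begin{proof}
Consider the nonnegative matrices $(y_{i,x})$ that vanish wherever $\lambda_{i,x}=0$, whose columns sum to $1$, and whose
row sums $y_i$ are at most $1$ and satisfy $P\bigl((y_i)_{i\in I}\bigr)\le P\bigl((\lambda_i)_{i\in I}\bigr)$.
Since $P$ is nondecreasing in each variable on the nonnegative orthant, one such matrix is obtained by scaling down the columns of $(\lambda_{i,x})$.
Choose one with the fewest nonintegral entries. If all its entries are integral, then it defines the required injection.

Otherwise, consider the bipartite graph on $I$ and $X$ whose edges correspond to the nonintegral entries. No vertex of $X$ has degree one.
Hence this graph contains a cycle, or a path between two distinct vertices $i,j\in I$ of degree one. Add $\varepsilon$ and $-\varepsilon$
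alternately to the entries along this cycle or path. The values of $\varepsilon$ for which all entries stay in $[0,1]$ form a
closed interval with $0$ in its interior, and each end of this interval gives a matrix with fewer nonintegral entries.

The column sums do not change, and in the case of a cycle, neither do the row sums. In the case of a path, only $y_i$ and $y_j$ change,
one by $\varepsilon$ and the other by $-\varepsilon$. Each of these two rows has just one nonzero entry, and thus its sum stays at most $1$.
The value of $P$ is a polynomial in $\varepsilon$ of degree at most two, in which the coefficient of $\varepsilon^2$ is nonpositive.
It is therefore concave, and at one end of the interval it does not exceed its value at $0$. In both cases, we contradict the choice of the matrix.
\end{proof}

\section{The strategy}\label{sec-strat}

We now put the pieces together. The plans are selected one by one, by greedy covering with multiplicative weights
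(see~\cite{ahk}). The moves of the cops are guided by a potential in the style of Erd\H{o}s and Selfridge~\cite{es}.

\begin{proof}[Proof of Theorem~\ref{thm-param}]
Let
$$m=\left\lceil\frac{2}{p}\bigl((d+1)L+2\log n\bigr)\right\rceil.$$
We use $m+\lfloor\log_2 n\rfloor$ \emph{field} cops and $m$ \emph{reserve} cops, which is within the claimed bound.
They start at arbitrary vertices and pass their first move. A \emph{round} consists of a move of the robber followed by a move of the cops.
The strategy lasts $(m+1)d$ rounds. The first $md$ rounds are \emph{early}, and they are divided into $m$ phases of $d$ rounds each.
The last $d$ rounds are \emph{late}. Between two rounds, $t$ denotes the number of remaining rounds and $r$ the position of the robber.

\medskip\noindent\emph{The invariant.}
Some of the field cops are \emph{active}. An active cop $i$ has a position $c_i$, a budget $\mu_i\in[0,1]$, and a vector
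$h_i\in\mu_iK_t(c_i,r)$. We also maintain a vector $s$, which records the sum of all bids placed on each vertex, and a vector $w$ with positive entries.
Initially no cop is active, $s=0$, and all entries of $w$ are equal to $1$. Let
$$\Phi=\sum_{x\in B_t(r)}\frac{e^{-Ls(x)}}{w(x)}\prod_{i\text{ active}}\left(1-\frac{h_i(x)}{2}\right).$$
Initially $\Phi=n$, and we will ensure that $\Phi$ never increases.

\medskip\noindent\emph{Activating a cop.}
At the beginning of the $j$-th phase, apply Corollary~\ref{cor-dom} to the current vector $w$ and to the number $(m+1-j)d\ge d$ of
rounds that will remain after this phase. Only $j-1$ field cops are active, so the others are numerous enough to occupy the resulting set $S$,
and they do so during the $d$ rounds of the phase. The vector $w$ does not change during these rounds.

Hence, at the end of the phase, some inactive field cop $i$ stands on a vertex $c_i$ such that $\ip{w}{g}\ge p|w|$ for some $g\in K_t(c_i,r)$.
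We make this cop active, with $\mu_i=1$ and $h_i=g$, and we multiply each entry $w(x)$ by $1-g(x)/2$.
This leaves $\Phi$ unchanged and multiplies $|w|$ by at most $1-p/2$. Consequently, from the end of the $m$-th phase on,
\begin{equation}\label{eq-w}
w(x)\le n(1-p/2)^m\le ne^{-pm/2}\qquad\text{for every }x\in V.
\end{equation}

\medskip\noindent\emph{Bidding.}
Consider any round, early or late, in which the robber moves from $r$ to $a$. Let $I$ be the set of active cops.
By the definition and the convexity of the sets of plans, for each $i\in I$ there exist numbers $\lambda_{i,x}\ge 0$ for $x\in V$, which vanish
outside of $B_t(c_i)$, and numbers $\theta_{i,b}\ge 0$ and plans $h_{i,b}\in K_{t-1}(b,a)$ for $b\in B_1(c_i)$, with the following properties.
The sums $\lambda_i=\sum_x\lambda_{i,x}$ and $\theta_i=\sum_b\theta_{i,b}$ satisfy $\lambda_i+\theta_i=\mu_i$, and
\begin{equation}\label{eq-dec}
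h_i(x)\le L\lambda_{i,x}+\sum_b\theta_{i,b}h_{i,b}(x)\qquad\text{for every }x\in B_{t-1}(a).
\end{equation}
The cop $i$ \emph{bids} $\lambda_{i,x}$ on $x$. Thus the new value of $s(x)$ is $s'(x)=s(x)+\sum_{i\in I}\lambda_{i,x}$.

Independently for each $i\in I$, let $(b_i,f_i)$ be equal to $(b,h_{i,b})$ with probability $\theta_{i,b}/\theta_i$.
If $\theta_i=0$, let $(b_i,f_i)=(c_i,0)$ instead. Fix $i\in I$ and $x\in B_{t-1}(a)$, and write $\sigma=L\lambda_{i,x}$.
By~(\ref{eq-dec}) and since $h_i(x)\le 1$,
\begin{align*}
e^{-\sigma}\,\mathbf{E}\left[1-\frac{\theta_if_i(x)}{2}\right]&\le e^{-\sigma}\left(1-\frac{h_i(x)}{2}+\frac{\sigma}{2}\right)\\
&\le e^{-\sigma}(1+\sigma)\left(1-\frac{h_i(x)}{2}\right)\le 1-\frac{h_i(x)}{2}.
\end{align*}
Multiply these inequalities over $i\in I$, weight them by $e^{-Ls(x)}/w(x)$, and sum over $x\in B_{t-1}(a)\subseteq B_t(r)$.
By independence, the expectation of
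$$\Phi'=\sum_{x\in B_{t-1}(a)}\frac{e^{-Ls'(x)}}{w(x)}\prod_{i\in I}\left(1-\frac{\theta_if_i(x)}{2}\right)$$
is at most $\Phi$. We fix an outcome with $\Phi'\le\Phi$.

\medskip\noindent\emph{Moving in an early round.}
Each active cop $i$ moves to $b_i$. His budget becomes $\theta_i$ and his vector becomes $\theta_if_i\in\theta_iK_{t-1}(b_i,a)$.
The new value of the potential is $\Phi'$.

The budget of a cop decreases by exactly the sum of his bids, and so the bids of all the early rounds sum to at most $m$.
Thus, after the last early round, at most $m$ vertices $x$ satisfy $s(x)\ge 1$. During the $d$ late rounds, one reserve cop walks to each of these
vertices and stays there.

\medskip\noindent\emph{Moving in a late round.}
Let $X$ be the set of vertices $x$ with $\sum_{i\in I}\lambda_{i,x}\ge 1$, and let
$$P(z)=\sum_{x\in B_{t-1}(a)}\frac{e^{-Ls'(x)}}{w(x)}\prod_{i\in I}\left(1-\frac{(1-z_i)f_i(x)}{2}\right).$$
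Since $0\le f_i(x)\le 1$, this is a multilinear polynomial with nonnegative coefficients. Since $1-\lambda_i\ge\theta_i$, we have
$P\bigl((\lambda_i)_{i\in I}\bigr)\le\Phi'$. Let $\pi$ and $\chi$ be given by Lemma~\ref{lemma-round}.

For each $x\in X$, the cop $i=\pi(x)$ ceases to be active, walks to $x$, and stays there. He arrives in time, since $\lambda_{i,x}>0$
implies $x\in B_t(c_i)$, and he has $t$ moves left, including the present one. Every other cop $i\in I$ moves to $b_i$, his budget becomes $1$, and his vector
becomes $f_i\in K_{t-1}(b_i,a)$. The new value of the potential is $P(\chi)\le\Phi'\le\Phi$.

\medskip\noindent\emph{The capture.}
Suppose that the robber finishes the last round on a vertex $x$. We now have $t=0$, so $B_t(x)=\{x\}$ and the vectors of all active cops are zero.
Therefore $e^{-Ls(x)}/w(x)=\Phi\le n$. By~(\ref{eq-w}) and the choice of $m$,
$$Ls(x)\ge\frac{pm}{2}-2\log n\ge(d+1)L.$$
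Hence the bids on $x$ sum to at least $d+1$. It follows that they sum to at least one either over all the early rounds together,
or within one of the $d$ late rounds. In the former case a reserve cop stands on $x$, and in the latter case a field cop does. Thus the robber is caught.
\end{proof}

It remains to choose $L$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $1\le d\le\log n$, we have $n\ge 3$. Let $L=\lceil(\log n)/d\rceil$. Then $1\le L\le n$ and $L\le 2(\log n)/d$, and thus $(d+1)L\le 4\log n$.
Moreover, $\log_2 n+2\le 3\sqrt n$. By Theorem~\ref{thm-param},
$$c(G)\le 8\sqrt{\frac{dn}{\log n}}\cdot 6\log n+3\sqrt n\le 51\sqrt{dn\log n},$$
as claimed.
\end{proof}

\end{document}
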